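\documentclass[11pt]{article}
\usepackage{fullpage,microtype,amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\rt}{c_{\mathrm{root}}}

\title{On the complexity of point queries in bounding-box hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spatial databases and rendering systems routinely organize their objects in a hierarchy of bounding boxes, known as a box-tree or an R-tree. We study the most basic task for such a hierarchy: given $n$ pairwise disjoint axis-parallel boxes in $\R^d$, arrange them in a box-tree so that the box containing a query point is found by visiting few nodes. To our knowledge, the best bound in the plane has been $O(\log^2 n)$ since 2001, and no lower bound beyond the trivial $\Omega(\log n)$ was known in any dimension.

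We show that logarithmic query time is impossible for $d\ge3$. There are disjoint boxes for which every binary box-tree visits $\Omega(\log n\,(\log n/\log\log n)^{\lceil d/2\rceil-1})$ nodes, even on average over uniformly random query points. For R-trees with fan-out $t\ge\log n$ the bound is $\Omega(\log_t^{\lceil d/2\rceil}n)$. Already in three dimensions, this separates bounding-box hierarchies from general linear-space point location structures.

In the other direction, we prove that any $n$ disjoint rectangles in the plane have a box-tree with optimal query time $O(\log n)$. This gives $O(\log^{d-1}n)$ in $\R^d$. The problem is thereby settled in the plane, and up to a factor $\log\log n$ in three dimensions.
\end{abstract}

\section{Introduction}

A common way to index geometric objects is to group them recursively and to record the axis-parallel bounding box of every group. A query descends into those groups whose bounding boxes it meets. In databases this structure is the R-tree~\cite{guttman}. In graphics and collision detection it is called a bounding-volume hierarchy. Its appeal is that every object is stored exactly once and is never cut into fragments. The drawback is that bounding boxes of different groups may overlap, so that a single query can be forced down many paths.

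For window queries, and for point queries among arbitrarily overlapping boxes, the worst-case price of this overlap is known: it is $\Theta(n^{1-1/d})$ plus the size of the output~\cite{abghh}. In this paper we look at point queries among \emph{disjoint} boxes, that is, at point location. Here the price is only polylogarithmic, but its order of magnitude has been unknown.

\paragraph{One logarithm or many?}
The natural construction splits the input by a median hyperplane. The boxes on either side are handled recursively. The boxes that meet the hyperplane have disjoint projections onto it, so they form an instance in one dimension less. A query then visits $O(\log^d n)$ nodes. In the plane this is $O(\log^2 n)$, which is also the bound achieved by the kd-interval-tree of Agarwal, de Berg, Gudmundsson, Hammar and Haverkort~\cite{abghh}.

Unrestricted data structures do better. Point location takes $O(\log n)$ time with linear space in the plane~\cite{kirkpatrick}, and also among disjoint boxes in $\R^3$~\cite{cnrt}. These structures rely on cutting objects into pieces or on referring to them from several places, and a bounding-box hierarchy can do neither. Since bounding-box hierarchies are nevertheless widely used for this task, one would like to know how much is lost.

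\begin{question}
Does every set of $n$ disjoint boxes have a bounding-box hierarchy in which every point query visits $O(\log n)$ nodes?
\end{question}

We show that the answer is yes in the plane and no in every higher dimension. Moreover, the number of logarithmic factors that cannot be avoided grows linearly with the dimension.

\section{Definitions and Problem Statement}

The dimension $d$ is a constant, and asymptotic notation may hide factors that depend on it. Logarithms are to base $2$, and $[M]=\{1,\dots,M\}$. A \emph{box} is a product $B=B_1\times\dots\times B_d$ of closed bounded intervals, and $|B_j|$ is the length of $B_j$. A box in the plane is a \emph{rectangle}. The \emph{stabbing number} of a set of boxes is the largest number of them with a common point.

\paragraph{The box-tree model.}
A \emph{box-tree of degree $t$} on a finite set $S$ of boxes is a rooted tree whose leaves are the elements of $S$ and whose internal nodes have at most $t$ children each. For a node $v$, we write $B(v)$ for the smallest box that contains all elements of $S$ below $v$. Unless stated otherwise, $t=2$. An R-tree with fan-out $t$ is a box-tree of degree $t$ whose internal nodes are the disk pages.

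The \emph{cost} of a point $q$ is the number of nodes $v$ with $q\in B(v)$. These are the nodes that the search for $q$ visits. To \emph{join} $m$ box-trees means to combine them into one binary tree in an arbitrary way, using $m-1$ new nodes. We count every node among its own ancestors.

\begin{problem}[Disjoint Boxes]\label{prob:disjoint}
Determine the least number $P_d(n)$ such that every set of at most $n$ pairwise disjoint boxes in $\R^d$ has a binary box-tree in which every point has cost at most $P_d(n)$.
\end{problem}

\begin{problem}[Bounded Overlap]\label{prob:overlap}
Determine the corresponding number $P_d(n,\sigma)$ for sets of at most $n$ boxes with stabbing number at most $\sigma$.
\end{problem}

A point inside a deepest leaf lies in the boxes of all ancestors of that leaf. Hence $P_d(n)\ge\log n$.

\section{Related Work on Bounding-Box Hierarchies}

De Berg, Gudmundsson, Hammar and Overmars~\cite{bgho} gave worst-case guarantees for point queries in R-trees. Their bounds depend on the relative sizes of the input objects. The work closest to ours is that of Agarwal et al.~\cite{abghh}. For $n$ rectangles with stabbing number $\sigma$, their kd-interval-tree answers a point query in $O(\sqrt\sigma\log^2n)$ time plus a term that depends on the output size. It also answers window queries in nearly optimal time. Their lower bounds are polynomial, and they use either box queries or heavily overlapping input.

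Later work addressed external memory and other kinds of queries. The priority R-tree~\cite{prtree} is optimal for window queries. The cache-oblivious R-tree~\cite{cortree} answers point queries with $O((n/t)^{\varepsilon})$ transfers of blocks of size $t$ when the stabbing number is constant. There are box-trees for approximate range queries in certain three-dimensional scenes~\cite{hbg}, and hierarchies with $c$-oriented bounding volumes~\cite{dop}. We know of no earlier bound below $O(\log^2 n)$ on $P_2(n)$, and of no earlier superlogarithmic lower bound on $P_d(n)$ for any $d$.

Outside the box-tree model, Edelsbrunner, Haring and Hilbert~\cite{ehh} locate a point among disjoint boxes in $O(\log^{d-1}n)$ time. For $d=3$, Chan, Nekrich, Rahul and Tsakalidis~\cite{cnrt} achieve $O(\log n)$ time, or $O(\log_t n)$ block transfers, with linear space. In particular, a superlogarithmic bound on $P_3(n)$ has to use the geometry of the bounding boxes. It cannot follow from a general lower bound for point location.

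\section{Our Results}

Our lower bounds hold for the expected cost of a uniformly random point in the unit cube. This expectation is the total volume of the bounding boxes, a standard quality measure for R-trees~\cite{kf}.

\begin{enumerate}
\item[(i)] For $d\ge3$ there are at most $n$ disjoint boxes on which every box-tree of degree $t\le n^{\gamma}$ visits
\begin{equation}\label{eq:lb}
\Omega\left(\frac{\log n}{\log t}\left(\frac{\log n}{\log(t\log n)}\right)^{\lceil d/2\rceil-1}\right)
\end{equation}
internal nodes in expectation, where $\gamma>0$ depends only on $d$ (Theorem~\ref{thm:lb}). For $t\ge\log n$, an R-tree in $\R^3$ therefore needs $\Omega(\log_t^2n)$ page accesses, in contrast to the $O(\log_t n)$ of~\cite{cnrt}.
\item[(ii)] We have $P_2(n)=\Theta(\log n)$, and $P_d(n)=O(\log^{d-1}n)$ for all $d\ge2$ (Theorems~\ref{thm:plane} and~\ref{thm:higher}). Together with (i), this gives
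\[
\Omega\left(\frac{\log^2n}{\log\log n}\right)\le P_3(n)\le O(\log^2n).
\]
\item[(iii)] For $1\le\sigma\le\log n/\log\log n$ we have
\[
\Omega(\sigma\log n)\le P_2(n,\sigma)\le O(\sigma\log(2\sigma)\log n)
\]
(Theorems~\ref{thm:lboverlap} and~\ref{thm:uboverlap}). So a small stabbing number enters linearly, and the bound $O(\sqrt\sigma\log^2n)$ of~\cite{abghh} cannot be improved to $O(\sqrt\sigma\log n)$.
\end{enumerate}

For $d\ge4$ we do not determine the exponent of $\log n$ in $P_d(n)$. We only show that it lies between $\lceil d/2\rceil$ and $d-1$. Our trees are designed for point queries, and we claim no bound for window queries on them.

\section{Outlines of the Technical Proofs}

\subsection{Outline of the lower bounds}

We tile the unit cube many times, each time with boxes of a different shape. We then show that every shape contributes separately to the total volume of the bounding boxes. Families of boxes with many aspect ratios are a classical source of logarithmic factors in lower bounds~\cite{chazelle,aal}. Afshani and Driemel~\cite{ad} use product tilings whose thickness vectors are restricted by a combinatorial condition, and we also restrict the shapes, in our case to a code. Boxes defined by conditions on digits appear in the work of Tomon~\cite{tomon}.

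The difficulty is that our boxes have to be disjoint. We can keep only a small part of each tiling, and yet that part has to be spread so evenly that it is expensive to group. Consider $d=3$. A tile is described by three strings of base-$b$ digits, one for each axis, and its shape is given by their lengths. We keep the tiles whose three last digits are equal.

Projected onto any \emph{two} axes, the kept tiles of one shape have density $1/b$. Of any two shapes, one is at least as coarse as the other in two of the three directions. The finer shape can avoid the coarser one entirely by giving up a $1/b$ fraction of its tiles. For polylogarithmic $b$, this makes all shapes disjoint.

Projected onto any \emph{one} axis, the kept tiles are perfectly uniform. So a bounding box that is much longer than the tiles in two directions holds no more than its fair share of them, as measured by volume. On the way from the root to a tile, the bounding boxes must at some point stop being long in two directions. At that point two side lengths of the bounding box reveal two side lengths of the tile. We choose the shapes so that two side lengths determine the shape. Every shape then pays for its own bounding boxes. In higher dimensions, a Reed--Solomon code takes the place of the three equal digits.

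\subsection{Outline of the data structure}

The rectangles that meet a common vertical or horizontal line are linearly ordered, and a search tree on this order is a good box-tree for them. The natural construction costs $\Theta(\log^2n)$ because a query may have to search $\log n$ such trees, each from scratch.

We partition the plane recursively and store each rectangle at the step that first cuts it. We choose the steps so that the rectangles protruding into any cell come from at most eight earlier steps. For this we extend protruding rectangles until they run into one another, an idea familiar from binary space partitions~\cite{df,py}. With suitable weights, the cost of searching the rectangles of one step is proportional to the progress that the query makes while these rectangles protrude into its cell. Since only a constant number of steps are charged at any time, the costs add up to $O(\log n)$. The partition may be very unbalanced, and we compensate for this with a heavy-path decomposition~\cite{st}.

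\subsection{Organization}

Section~\ref{sec:lb} contains the lower bounds. We give the construction in Section~\ref{sec:construction} and apply it in Sections~\ref{sec:lbdisjoint} and~\ref{sec:lboverlap}. Section~\ref{sec:ds} contains the upper bounds. We build the planar tree in Sections~\ref{sec:partition}--\ref{sec:tree} and extend it in Section~\ref{sec:ext}. Section~\ref{sec:conclusions} lists open problems.

\section{Lower Bounds}\label{sec:lb}

\subsection{Definitions}

Fix a prime $b$ and an integer $M\ge1$. A \emph{type} is a vector $\ell\in[M]^d$. An \emph{$\ell$-tile} is a box
\[
\prod_{j=1}^d\left[a_jb^{-3\ell_j},\,(a_j+1)b^{-3\ell_j}\right]
\qquad\text{with integers }0\le a_j<b^{3\ell_j}.
\]
We write $a_j$ in base $b$ with $3\ell_j$ digits, most significant first, and call the $k$th of them \emph{digit $(j,k)$} of the tile. The $d$ last digits $(j,3\ell_j)$ form the \emph{tag} of the tile, a vector in $\F_b^d$. The \emph{core} of a tile is the concentric box with half the side lengths. If two tiles of any types both have a digit $(j,k)$ and differ in it, then their interiors are disjoint, and so are their cores.

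For a prime $p\ge d$ and $1\le k\le d$, the Reed--Solomon code~\cite{rs} is
\[
\RS(p,k)=\{(f(1),\dots,f(d)) : f\in\F_p[x],\ \deg f<k\}.
\]
By interpolation, restriction to any $k$ positions is a bijection from $\RS(p,k)$ to $\F_p^k$.

\subsection{The Construction}\label{sec:construction}

All our lower bounds come from the following lemma.

\begin{lemma}\label{lem:construction}
Let $2\le s\le d$ and $t\ge2$. Let $\T\subseteq[M]^d$ be a nonempty set of types, any two of which agree in at most $s-1$ coordinates. Let $b\ge\max\{d,4t,2|\T|\}$ be a prime. Then there is a set $S=\bigcup_{\ell\in\T}S_\ell$ of boxes in $[0,1]^d$ with the following properties.
\begin{enumerate}
\item[(i)] We have $|S|\le b^{3dM+1}$, and the volumes of the boxes sum to at most $|\T|/b$.
\item[(ii)] The boxes in each $S_\ell$ are pairwise disjoint. If $\ell\ne m$ and $\ell_j\le m_j$ for at least $s$ indices $j$, then every box of $S_\ell$ is disjoint from every box of $S_m$.
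\item[(iii)] Every box-tree of degree $t$ on $S$ satisfies
\[
1+\sum_{v\text{ internal}}\vol(B(v))\ \ge\ \frac{|\T|\log b}{4\cdot10^d\log(2t)}.
\]
\end{enumerate}
\end{lemma}

We prove the lemma in three steps. Put $\beta=\log b$ and $\theta=\log(2t)$. Note that $2\le\theta\le\beta-1$.

\subsubsection{Choosing the Boxes}

Call a tile \emph{marked} if its tag lies in $\RS(b,s-1)$. Let $N_\ell$ be the number of marked $\ell$-tiles. In a uniformly random marked $\ell$-tile, the tag is a uniformly random codeword. All other digits are uniform, and independent of each other and of the tag. This gives the following.

\begin{observation}\label{obs:independent}
In a uniformly random marked $\ell$-tile, any set of digits that includes at most $s-1$ digits of the tag is independent and uniform.
\end{observation}

For distinct $\ell,m\in\T$, write $\ell\prec m$ if $\ell_j\le m_j$ for at least $s$ indices $j$. In that case, fix a set $U=U(\ell,m)$ of exactly $s$ such indices. Every $m$-tile has the digits $(j,3\ell_j)$ for $j\in U$. We say that a marked $m$-tile is \emph{blocked by $\ell$} if these $s$ digits form the restriction to $U$ of a codeword of $\RS(b,s-1)$. Let $S_m$ consist of the cores of those marked $m$-tiles that are blocked by no $\ell\prec m$.

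\begin{lemma}\label{lem:boxes}
We have $|S_m|\ge N_m/2$ for every $m\in\T$, and properties (i) and (ii) hold.
\end{lemma}
\begin{proof}
Let $\ell\prec m$. Digit $(j,3\ell_j)$ belongs to the tag of an $m$-tile only if $\ell_j=m_j$, and this holds for at most $s-1$ indices. By Observation~\ref{obs:independent}, the $s$ digits in question are independent and uniform in a random marked $m$-tile. The code has $b^{s-1}$ words, so the tile is blocked by $\ell$ with probability at most $1/b$. As $|\T|\le b/2$, at least half of the marked $m$-tiles are not blocked.

There are at most $b^{3dM}$ tiles of each type. The marked tiles of one type have total volume $b^{s-1-d}\le1/b$. This proves (i).

Cores of distinct tiles of the same type are disjoint. Now let $\ell\prec m$. In a marked $\ell$-tile, the digits $(j,3\ell_j)$ with $j\in U$ form the restriction of a codeword. In an unblocked $m$-tile they do not. The two tiles therefore differ in one of these digits, which proves (ii).
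\end{proof}

\subsubsection{Comparing a Box with a Type}

For a box $B$ with positive side lengths and a type $\ell$, define
\[
z^\ell_j(B)=\log\left(|B_j|\,b^{3\ell_j}\right)\qquad(1\le j\le d).
\]
This compares the $j$th side of $B$ with that of an $\ell$-tile. Let $\phi_\ell(B)$ be the $s$th smallest of these $d$ numbers. If $B$ contains a box of $S_\ell$, then $z^\ell_j(B)\ge-1$ for all $j$.

The next two lemmas say that a large value of $\phi_\ell(B)$ limits the number of boxes of $S_\ell$ in $B$, and that a small value is possible for only a few types.

\begin{lemma}\label{lem:share}
If $\phi_\ell(B)\ge\beta$, then $B$ contains at most $5^d\vol(B)N_\ell$ boxes of $S_\ell$.
\end{lemma}
\begin{proof}
We may assume that $B$ contains a box of $S_\ell$. Put $k_j=3\ell_j$ if $z^\ell_j(B)<\beta$, and $k_j=3\ell_j-1$ otherwise. The first case occurs for at most $s-1$ indices. In both cases $\lambda_j:=|B_j|b^{k_j}\ge1/2$.

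Suppose that the core of an $\ell$-tile lies in $B$. Its digits $(j,1),\dots,(j,k_j)$ describe an interval of length $b^{-k_j}$ that meets $B_j$. There are at most $\lambda_j+2\le5\lambda_j$ such intervals. Over all $j$, the digits involved include at most $s-1$ digits of the tag. By Observation~\ref{obs:independent}, the core of a random marked $\ell$-tile lies in $B$ with probability at most $\prod_j5\lambda_jb^{-k_j}=5^d\vol(B)$.
\end{proof}

\begin{lemma}\label{lem:fewtypes}
For every box $B$, there are at most $2^d$ types $\ell\in\T$ such that $B$ contains a box of $S_\ell$ and $\phi_\ell(B)<3\beta-1$.
\end{lemma}
\begin{proof}
For such a type, there is a set of $s$ indices $j$ with $z^\ell_j(B)\in[-1,3\beta-1)$. Changing $\ell_j$ by one changes $z^\ell_j(B)$ by $3\beta$. So for each $j$, at most one value of $\ell_j$ has this property. Since $s$ coordinates determine a type in $\T$, each set of $s$ indices accounts for at most one type.
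\end{proof}

\subsubsection{The Total Volume}

Fix a box-tree of degree $t$ on $S$. Add a new root above the old one and assign it the box $[0,1]^d$. For a node $v$, write $\phi_\ell(v)=\phi_\ell(B(v))$, and let
\[
\psi_\ell(v)=\min\{2\beta,\ \max\{\beta,\ \phi_\ell(v)\}\}.
\]
Let $\mu_\ell(v)$ be the number of boxes of $S_\ell$ below $v$, divided by $N_\ell$. For a node $u$ with parent $v$, let $\Delta_\ell(u)=\psi_\ell(v)-\psi_\ell(u)$. This is nonnegative, because $B(u)\subseteq B(v)$.

\begin{lemma}\label{lem:node}
Every internal node $v$, including the new root, satisfies
\[
\sum_{\ell\in\T}\ \sum_{u\text{ child of }v}\mu_\ell(u)\Delta_\ell(u)\ \le\ 2\cdot10^d\,\theta\,\vol(B(v)).
\]
\end{lemma}
\begin{proof}
Consider a pair $(\ell,u)$ whose term is positive. Then $B(u)$ contains a box of $S_\ell$, and $\beta\le\psi_\ell(u)<\psi_\ell(v)\le2\beta$. The definition of $\psi_\ell$ then gives
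\[
\phi_\ell(u)\le\psi_\ell(u)<2\beta
\qquad\text{and}\qquad
\phi_\ell(v)\ge\psi_\ell(v)>\beta.
\]
Put $x=\phi_\ell(v)-\psi_\ell(u)$, so that $x\ge\Delta_\ell(u)$. We divide the pairs according to the value of $x$.

\paragraph{Case I: $x\le\theta$.}
Here $\phi_\ell(v)<2\beta+\theta\le3\beta-1$. By Lemma~\ref{lem:fewtypes} applied to $B(v)$, at most $2^d$ types occur in this case. For each of them, the terms of this case sum to at most $\theta\mu_\ell(v)$. By Lemma~\ref{lem:share}, this is at most $5^d\theta\vol(B(v))$. The case contributes at most $10^d\theta\vol(B(v))$ in total.

\paragraph{Case II: $x>\theta$.}
Shrink $B(v)$ continuously to $B(u)$. Along the way we meet a box $B'$ with $B(u)\subseteq B'\subseteq B(v)$ and $\phi_\ell(B')=\psi_\ell(u)\ge\beta$. In passing from $B(v)$ to $B'$, none of the numbers $z_j^\ell$ increases, and their $s$th smallest decreases by $x$. So at least one of them decreases by at least $x$, and $\vol(B')\le2^{-x}\vol(B(v))$. Lemma~\ref{lem:share} applied to $B'$ gives
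\[
\mu_\ell(u)\Delta_\ell(u)\le5^d\,x2^{-x}\vol(B(v))\le5^d\,\frac{\theta}{2t}\,\vol(B(v)),
\]
because $x2^{-x}$ is decreasing for $x\ge2$. Since $\phi_\ell(u)<2\beta\le3\beta-1$, Lemma~\ref{lem:fewtypes} shows that each child $u$ occurs with at most $2^d$ types. There are at most $t$ children, so this case also contributes at most $10^d\theta\vol(B(v))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:construction}]
By Lemma~\ref{lem:boxes}, only (iii) remains. Fix $\ell\in\T$. At the new root, all $z_j^\ell$ are at least $3\beta$, so $\psi_\ell=2\beta$. At a leaf from $S_\ell$, all $z_j^\ell$ equal $-1$, so $\psi_\ell=\beta$. The values $\Delta_\ell(u)$ on the path to such a leaf therefore sum to $\beta$. Summing over these leaves, we get
\[
\sum_u\mu_\ell(u)\Delta_\ell(u)=\beta\,\frac{|S_\ell|}{N_\ell}\ge\frac\beta2 .
\]
Now sum over $\ell$ and apply Lemma~\ref{lem:node} to every internal node. The new root has volume $1$, so
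\[
\frac{|\T|\beta}{2}\le2\cdot10^d\,\theta\left(1+\sum_v\vol(B(v))\right),
\]
where $v$ ranges over the internal nodes of the original tree.
\end{proof}

\subsection{The Lower Bound for Disjoint Boxes}\label{sec:lbdisjoint}

\begin{theorem}\label{thm:lb}
For every $d\ge3$ there is a constant $\gamma>0$ such that the following holds for all sufficiently large $n$ and all $2\le t\le n^\gamma$. There is a set of at most $n$ pairwise disjoint boxes in $[0,1]^d$ such that, in every box-tree of degree $t$ on this set, the expected number of internal nodes whose boxes contain a uniformly random point of $[0,1]^d$ is at least~\eqref{eq:lb}. In particular,
\[
P_d(n)=\Omega\left(\log n\left(\frac{\log n}{\log\log n}\right)^{\lceil d/2\rceil-1}\right).
\]
\end{theorem}
\begin{proof}
Let $L=\lceil\log n\rceil$. Choose a prime $b$ and an integer $M$ with
\begin{equation}\label{eq:parameters}
tL^{d+1}\le b\le2tL^{d+1},\qquad M=\left\lfloor\frac{\log n}{4d\log b}\right\rfloor .
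\end{equation}
For small $\gamma$ and large $n$, the number $M$ exceeds any prescribed constant, and $M=\Theta(\log n/\log(t\log n))$. Also $b^{3dM+1}\le n$. Every $\T\subseteq[M]^d$ has $|\T|\le L^d\le b/L$, so $b$ is large enough for Lemma~\ref{lem:construction}.

Let $s=\lceil d/2\rceil\ge2$, and let $p\ge d$ be a prime with $M/2\le p\le M$. Identify $\F_p$ with $[p]$, and take $\T=\RS(p,s)$. Then $|\T|=p^s$, and two types agree in at most $s-1$ coordinates. Let $S$ be the set given by Lemma~\ref{lem:construction}.

For any two types, one is at most the other in at least $\lceil d/2\rceil$ coordinates. By (ii), the boxes of $S$ are pairwise disjoint. The expectation in the theorem equals the total volume of the boxes of the internal nodes. By (iii), this is at least
\[
\frac{(M/2)^s\log b}{4\cdot10^d\log(2t)}-1=\Omega\left(M^{s-1}\,\frac{\log n}{\log t}\right).\qedhere
\]
\end{proof}

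\subsection{The Lower Bound for Overlapping Rectangles}\label{sec:lboverlap}

In the plane, the same construction shows how quickly overlap makes queries expensive.

\begin{theorem}\label{thm:lboverlap}
Let $n$ be sufficiently large, and let $\sigma$ be an integer with $1\le\sigma\le\log n/\log\log n$. There is a set of at most $n$ rectangles in $[0,1]^2$ with stabbing number at most $\sigma$ such that a uniformly random point has expected cost $\Omega(\sigma\log n)$ in every binary box-tree. The expected number of input rectangles that contain this point is at most $1/\log n$.
\end{theorem}
\begin{proof}
Take $d=s=t=2$, and choose $b$ and $M$ as in~\eqref{eq:parameters}. Let $\sigma'=\min\{\sigma,M\}=\Omega(\sigma)$ and $\T=[\sigma']\times[M]$. Distinct types agree in at most one coordinate, so Lemma~\ref{lem:construction} applies.

If two types have the same first coordinate, then one is at most the other in both coordinates. By (ii), rectangles with a common point thus have types with distinct first coordinates. So the stabbing number is at most $\sigma'$. By (iii), the expected cost is $\Omega(\sigma'M\log b)=\Omega(\sigma\log n)$. By (i), the expected output size is at most $|\T|/b\le1/L$.
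\end{proof}

The last sentence of the theorem shows that the cost cannot be charged to the output, even at a rate of $O(\log n)$ per reported rectangle.

\section{A Data Structure}\label{sec:ds}

Let $S$ be a set of $n\ge2$ pairwise disjoint rectangles. Enlarging the rectangles cannot decrease any cost, so we may assume that they have positive area. We use the following classical fact about weighted search trees.

\begin{lemma}[Gilbert and Moore~\cite{gm}]\label{lem:gm}
For positive weights $w_1,\dots,w_m$ with sum $W$, there is a binary tree with leaves $1,\dots,m$, in this order, in which leaf $i$ has at most $\log(W/w_i)+3$ ancestors.
\end{lemma}

\subsection{A Partition with Few Intruders}\label{sec:partition}

Choose a point $(x_X,y_X)$ in the interior of every $X\in S$. We call the lines $x=x_X$ and $y=y_X$ \emph{guide lines}. We choose the points so that all guide lines are distinct and none contains an edge of an input rectangle. Let $\rt$ be a rectangle that contains all of $S$ in its interior. A \emph{cell} is a rectangle of positive area in $\rt$ whose sides lie on guide lines or on the boundary of $\rt$. An input rectangle that is contained in a cell lies in its interior.

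An \emph{intruder} of a cell $c$ is an input rectangle that meets $c$ but is not contained in it. An intruder is \emph{flat} if its $y$-range is contained in that of $c$. It is \emph{upright} if its $x$-range is contained in that of $c$. Every other intruder contains a corner of $c$.

The \emph{needle} of a flat intruder $X$ is the part of the line $y=y_X$ inside $X\cap c$. It is a horizontal segment attached to the left or the right side of $c$, and accordingly we call it a \emph{left} or a \emph{right} needle. In the same way, the line $x=x_X$ gives an upright intruder a vertical needle, which is a \emph{bottom} or a \emph{top} needle. The needles of $c$ are pairwise disjoint.

We split cells along segments that we call \emph{walls}. A \emph{cut} uses one wall and produces two cells. A \emph{pinwheel} uses four walls and produces five cells, as in Figure~\ref{fig:pinwheel}. A split is \emph{safe} if no needle meets the relative interior of a wall perpendicular to it.

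\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.75]
\draw (0,0) rectangle (8,6);
\draw[dashed] (0,2.7)--(5.2,2.7);
\draw[dashed] (5.2,0)--(5.2,4.2);
\draw[dashed] (2.4,4.2)--(8,4.2);
\draw[dashed] (2.4,2.7)--(2.4,6);
\draw[line width=2pt] (0,1.2)--(4.2,1.2);
\draw[line width=2pt] (5.2,0)--(5.2,2);
\draw[line width=2pt] (4.6,4.2)--(8,4.2);
\draw[line width=2pt] (2.4,3.6)--(2.4,6);
\draw[line width=2pt] (0,2.7)--(3.2,2.7);
\node[above] at (1.2,1.2) {$h_0$};
\node[right] at (5.2,0.9) {$v$};
\node[above] at (6.8,4.2) {$h'$};
\node[right] at (2.4,5.2) {$v'$};
\node[above] at (1.2,2.7) {$h$};
\end{tikzpicture}
\caption{The pinwheel of Lemma~\ref{lem:safe}. Needles are bold, and the dashed lines extend four of them to walls.}
\label{fig:pinwheel}
\end{figure}

\begin{lemma}\label{lem:safe}
Every cell with at least one needle has a safe cut or a safe pinwheel whose walls lie on guide lines.
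\end{lemma}
\begin{proof}
If the line of some needle meets no perpendicular needle, we cut along this line. So assume that the line of every needle meets a perpendicular needle. In particular, there are horizontal needles, and no needle joins two opposite sides. After a reflection, there is a left needle. Let $h_0$ be a longest one. We write $y(\cdot)$ for the ordinate of a horizontal needle and $x(\cdot)$ for the abscissa of a vertical one. We select four needles in turn.
\begin{itemize}
\item Let $v$ be the leftmost vertical needle that meets the line of $h_0$. It lies to the right of $h_0$. After a reflection in a horizontal line, $v$ is a bottom needle.
\item Let $h'$ be the lowest horizontal needle that meets the line of $v$. It is disjoint from $v$, so $y(h')>y(h_0)$. It is not a left needle, because it would be longer than $h_0$. So it is a right needle.
\item Let $v'$ be the rightmost vertical needle that meets the line of $h'$. It is disjoint from $h'$, so $x(v')<x(v)$. It is not a bottom needle, because it would meet the line of $h_0$ to the left of $v$. So it is a top needle.
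\item Let $h$ be the highest horizontal needle that meets the line of $v'$ strictly above $y(h_0)$. If there is none, let $h=h_0$. In the first case $h$ is disjoint from $v'$, so $y(h)<y(h')$. It is not a right needle, because it would meet the line of $v$ below $h'$. In both cases, $h$ is a left needle with $y(h_0)\le y(h)<y(h')$.
\end{itemize}
The four walls run along the line of $h$ from the left side to $x(v)$, along the line of $v$ from the bottom to $y(h')$, along the line of $h'$ from the right side to $x(v')$, and along the line of $v'$ from the top to $y(h)$. They form a pinwheel with center $[x(v'),x(v)]\times[y(h),y(h')]$.

The second, third and fourth walls are safe by the choice of $h'$, $v'$ and $h$, respectively. If $h=h_0$, the first wall is safe by the choice of $v$. Otherwise, suppose that a vertical needle $u$ meets the relative interior of the first wall. Since $h$ reaches $x(v')$ and is disjoint from $u$, we have $x(v')<x(u)<x(v)$. If $u$ is a bottom needle, it meets the line of $h_0$, contrary to the choice of $v$. If $u$ is a top needle, it meets the line of $h'$, contrary to the choice of $v'$.
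\end{proof}

\paragraph{The Partition.}
We split cells recursively, starting with $\rt$. A cell with a needle is split by Lemma~\ref{lem:safe}. A cell that has no needle but contains an input rectangle $X$ is cut along $x=x_X$, which is trivially safe. Every other cell is a leaf. From now on, ``cell'' means a cell of this partition.

Let $w(c)$ be the number of leaves below the cell $c$. The guide lines divide $\rt$ into $(n+1)^2$ rectangles, and every cell is a union of some of them. So the recursion ends, and $w(\rt)\le(n+1)^2$.

The \emph{home} of $X\in S$ is the smallest cell that contains $X$. It is not a leaf, and $X$ meets one of its walls. Let $F(c)$ be the set of input rectangles with home $c$.

\begin{lemma}\label{lem:homes}
The intruders of any cell have at most eight different homes.
\end{lemma}
\begin{proof}
At most four intruders contain a corner. It remains to show that the flat intruders meeting a given vertical side have a common home. The argument for upright intruders and horizontal sides is the same.

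We use induction on the depth, noting that $\rt$ has no intruders. Let $c'$ be a child of $c$, let $e$ be a vertical side of $c'$, and let $X$ be a flat intruder of $c'$ that meets $e$. If $e$ is part of a side of $c$, then $X$ is a flat intruder of $c$ that meets this side, and the induction hypothesis applies.

Otherwise $e$ is part of a wall of $c$. The point of $e$ with ordinate $y_X$ lies in $X$ and in the relative interior of this wall. If $X$ were an intruder of $c$, it would be flat and this point would lie on its needle. That is impossible, because the split is safe. Hence $X$ is contained in $c$. Since $X$ meets a wall of $c$, its home is $c$.
\end{proof}

\subsection{Stacks}\label{sec:stacks}

A \emph{stack} with home $c$ is a nonempty subset of $F(c)$ whose members all meet the same wall of $c$. Any subset of $F(c)$ can be divided into at most four stacks. A descendant of $c$ is \emph{clear of $c$} if it meets no member of $F(c)$.

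\begin{lemma}\label{lem:stack}
Every stack $A$ with home $c$ has a box-tree with the following properties.
\begin{enumerate}
\item[(a)] Every point has cost at most $\log n+O(1)$.
\item[(b)] If $c'$ is a maximal descendant of $c$ that is clear of $c$, then every point of $c'$ has cost at most $2\log(w(c)/w(c'))+O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that the wall is vertical. The members of $A$ then have disjoint $y$-ranges, and we sort them from bottom to top. For a number $\eta$, let $X(\eta)$ be the highest member whose bottom edge has ordinate at most $\eta$. If there is none, let $X(\eta)$ be the lowest member.

Give every member the weight $w(c)/|A|$. Then, for every cell $c'$ as in (b), add $w(c')$ to the weight of $X(\eta)$ for both endpoints $\eta$ of the $y$-range of $c'$. These cells have disjoint interiors, so the total weight is at most $3w(c)$. We use the tree of Lemma~\ref{lem:gm}.

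The leaves below a node are consecutive in the sorted order. So a node whose $y$-range contains $\eta$ is an ancestor of $X(\eta)$. Taking $\eta$ to be the ordinate of the query point proves (a).

For (b), let $q\in c'$, and let $v$ be a node with $q\in B(v)$. All members of $A$ meet one vertical line, so the $x$-range of $B(v)$ is the union of the $x$-ranges of the members below $v$. Thus some member $X$ below $v$ has the abscissa of $q$ in its $x$-range. Since $X$ does not meet $c'$, it lies entirely above or entirely below $c'$. The $y$-range of $B(v)$ contains that of $X$ as well as the ordinate of $q$. It therefore contains an endpoint $\eta$ of the $y$-range of $c'$. So $v$ is an ancestor of one of two fixed leaves, each of weight at least $w(c')$.
\end{proof}

\subsection{Disjoint Rectangles}\label{sec:tree}

For every cell that is not a leaf, call one child of largest weight $w$ \emph{heavy} and the other children \emph{light}. A light child has at most half the weight of its parent. The edges to heavy children divide the partition into \emph{heavy paths}.

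\paragraph{The Data Structure.}
Let $c_0\supset c_1\supset\dots\supset c_m$ be a heavy path, so that $c_m$ is a leaf. Suppose that $c_0$ contains an input rectangle. We recursively define a box-tree $T(c_0)$ on all input rectangles contained in $c_0$. The final tree is $T(\rt)$.

For $0\le i<m$, let $r(i)$ be the largest index $r$ such that $c_r$ meets a member of $F(c_i)$. If $F(c_i)$ is empty, let $r(i)=i$. If $i<k\le r(i)$, then $c_i$ is the home of an intruder of $c_k$. By Lemma~\ref{lem:homes}, every integer lies in at most nine of the intervals $[i,r(i)]$. We can therefore give each index $i$ one of nine \emph{colors} so that indices of the same color have disjoint intervals.

The \emph{pieces} of index $i$ are the members of $F(c_i)$ and the trees $T(c')$ for those light children $c'$ of $c_i$ that contain an input rectangle. Every input rectangle in $c_0$ belongs to exactly one piece.

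Suppose that $r(i)<m$. Then the bounding box of every piece of index $i$ is disjoint from $c_{r(i)+1}$. For members of $F(c_i)$ this is the definition of $r(i)$. For $T(c')$ it holds because the bounding box lies in the interior of $c'$. So the piece lies strictly to the left of, to the right of, above or below $c_{r(i)+1}$. We fix one such relation as the \emph{direction} of the piece. If $r(i)=m$, we give all pieces of index $i$ the direction ``left''.

We assemble $T(c_0)$ in three steps.
\begin{enumerate}
\item For each index $i$ and each direction, take the pieces of this index and direction, if there are any. Divide the members of $F(c_i)$ among them into at most four stacks, and build the trees of Lemma~\ref{lem:stack}. Join these trees and the at most four trees $T(c')$ among the pieces. We call the result a \emph{bundle} of index $i$.
\item For each color and each direction, let $i_1<\dots<i_g$ be the indices of this color that have a bundle of this direction. Give the bundle of index $i_a$ the weight $w(c_{i_a})-w(c_{i_{a+1}})$ if $a<g$, and the weight $w(c_{i_g})$ if $a=g$. The weights sum to at most $w(c_0)$. Combine the bundles in this order by Lemma~\ref{lem:gm}. We call the result a \emph{chain}.
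\item Join the at most $36$ chains.
\end{enumerate}

\paragraph{Query Analysis.}
Points outside $\rt$ have cost zero. Fix $q\in\rt$ and a root-to-leaf path $\pi$ of cells that contain $q$. Suppose that $\pi$ passes through $c_0$ and follows the heavy path exactly until $c_k$. If $k<m$, let $c^+$ be the light child of $c_k$ on $\pi$, and put $w^+=w(c^+)$. If $k=m$, put $w^+=1$.

\begin{lemma}\label{lem:path}
The cost of $q$ in $T(c_0)$ is at most the sum of
\begin{enumerate}
\item[(a)] $36\log(w(c_0)/w^+)+O(1)$,
\item[(b)] its costs in at most $144$ stack trees whose homes are among $c_0,\dots,c_k$, and
\item[(c)] its cost in $T(c^+)$, if this tree exists.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a chain. Consider a node $v$ created in the second step, or the root of a bundle, with $q\in B(v)$. Let $i$ and $i'$ be the smallest and the largest index of a bundle below $v$.

We claim that $i\le k\le r(i')$. If $i>k$, then $B(v)$ lies in the interior of $c_{k+1}$. This interior does not contain $q$, because $q\in c^+$. If $r(i')<k$, then every index $j$ of a bundle below $v$ has $r(j)<k$, since the intervals of one color are disjoint. Thus $c_k\subseteq c_{r(j)+1}$ for all these $j$. All pieces below $v$ then lie strictly on the same side of $c_k$, and so does $B(v)$. This is impossible, because $q\in c_k$.

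Let $i^*$ be the largest index in the chain with $i^*\le k$. The claim gives $i\le i^*$. It also gives $i'\ge i^*$, since otherwise $r(i')<i^*\le k$. So $v$ is an ancestor of the root of the bundle of index $i^*$. If this is the last bundle of the chain, its weight is at least $w(c_k)\ge w^+$. Otherwise its weight is at least $w(c_k)-w(c_{k+1})\ge w^+$. By Lemma~\ref{lem:gm}, there are at most $\log(w(c_0)/w^+)+3$ such nodes $v$.

In each of the at most $36$ chains, the query thus enters at most one bundle, and its index is at most $k$. A bundle consists of $O(1)$ joining nodes, at most four stack trees, and trees $T(c')$. The bounding box of $T(c')$ lies in the interior of $c'$, so it can contain $q$ only if $c'=c^+$.
\end{proof}

\begin{theorem}\label{thm:plane}
Every set of $n\ge2$ pairwise disjoint rectangles has a binary box-tree in which every point has cost $O(\log n)$. Hence $P_2(n)=\Theta(\log n)$. The tree can be built in polynomial time.
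\end{theorem}
\begin{proof}
The path $\pi$ meets at most $1+\log w(\rt)=O(\log n)$ heavy paths. We apply Lemma~\ref{lem:path} to them in turn. The terms (a) telescope to $O(\log n)$. It remains to bound the cost in the stack trees from (b). There are $O(\log n)$ of them, their homes lie on $\pi$, and at most $16$ have the same home.

First consider the homes $c$ for which the last cell of $\pi$ is not clear of $c$. Each of them is the home of an intruder of this last cell, so there are at most eight by Lemma~\ref{lem:homes}. By Lemma~\ref{lem:stack}(a), their stack trees contribute $O(\log n)$.

For every other home $c$, let $c^\dagger$ be the first cell of $\pi$ below $c$ that is clear of $c$. By Lemma~\ref{lem:stack}(b), each stack tree with home $c$ contributes at most $2\log(w(c)/w(c^\dagger))+O(1)$. The constant terms add up to $O(\log n)$. Write
\[
\log\frac{w(c)}{w(c^\dagger)}=\sum_{(c',c'')}\log\frac{w(c')}{w(c'')},
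\]
where $(c',c'')$ ranges over the parent--child pairs on $\pi$ from $c$ down to $c^\dagger$. In each such pair, either $c'=c$, or $c$ is the home of an intruder of $c'$. By Lemma~\ref{lem:homes}, a given pair occurs for at most nine homes. Therefore
\[
\sum_c\log\frac{w(c)}{w(c^\dagger)}\le9\log w(\rt)=O(\log n).
\]
Finally, the partition has $O(n^2)$ cells, and every step of the construction takes polynomial time.
\end{proof}

\subsection{Higher Dimensions and Bounded Overlap}\label{sec:ext}

The usual interval-tree recursion now starts from the plane instead of the line.

\begin{theorem}\label{thm:higher}
For every $d\ge2$ we have $P_d(n)=O(\log^{d-1}n)$.
\end{theorem}
\begin{proof}
Let $d\ge3$. Let $H$ be the hyperplane orthogonal to the last axis through the median of the lower endpoints of the boxes in this coordinate. At most $n/2$ boxes lie strictly on either side of $H$. We build trees for these two sets recursively. A point lies in at most one of their two bounding boxes.

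The boxes that meet $H$ have pairwise disjoint projections onto $H$. We arrange them according to an optimal box-tree for these projections. The cost of a point in this tree is at most the cost of its projection. Joining the three trees gives
\[
P_d(n)\le2+P_{d-1}(n)+P_d(\lfloor n/2\rfloor).
\]
The claim follows by induction from Theorem~\ref{thm:plane}.
\end{proof}

\begin{theorem}\label{thm:uboverlap}
For all $\sigma\ge1$ we have $P_2(n,\sigma)=O(\sigma\log(2\sigma)\log n)$.
\end{theorem}
\begin{proof}
Pairwise intersecting rectangles have a common point, so at most $\sigma$ input rectangles intersect pairwise. Chalermsook and Walczak~\cite[Theorem~1]{cw} proved that such a family can be divided into $O(\sigma\log(2\sigma))$ classes of pairwise disjoint rectangles. Apply Theorem~\ref{thm:plane} to each class and join the resulting trees.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

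We asked whether a bounding-box hierarchy can locate a point among disjoint boxes as quickly as an unrestricted data structure. In the plane it can. In three dimensions it is slower by a factor between $\log n/\log\log n$ and $\log n$, and every two further dimensions add almost another logarithm to our lower bound. The lower bounds concern the total volume of the bounding boxes, so they apply to every method of building the hierarchy and to average as well as worst-case queries.

Several questions remain open.
\begin{enumerate}
\item What is the exponent of $\log n$ in $P_d(n)$ for $d\ge4$? For $d=4$ it lies between $2$ and $3$.
\item Can the factor $\log\log n$ between our two bounds on $P_3(n)$ be removed?
\item Can a single box-tree on disjoint rectangles answer point queries in $O(\log n)$ time and window queries with $k$ answers in $O(\sqrt n+k)$ time?
\item Do disjoint rectangles always have an R-tree with fan-out $t$ in which a point query reads $O(\log_t n)$ pages?
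\end{enumerate}

\end{document}
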